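\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in} }

\begin{document}

\title{A Short Proof of the Index Theorem for Relative Equilibria in the Planar $n$-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short, self-contained proof is given of a theorem of Roberts: for positive circulations, the Morse index of a relative equilibrium of the planar $n$-vortex problem counts its pairs of nonzero real eigenvalues. The proof rests on a one-line identity that converts the eigenvalue problem for the linearized flow into the one for the Hessian. The identity also shows that each unstable eigenvector comes from a direction of decreasing energy by turning the displacements of all the vortices through a common angle.
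\end{abstract}

\section{Introduction}

A {\em relative equilibrium} of the planar $n$-vortex problem is a configuration that spins at a constant rate without changing its shape (see~\cite{crystals} for a survey). It is both a critical point of the Hamiltonian $H$ on a level set of the angular impulse and a rest point of the flow in a rotating frame. The first description gives it a Morse index, and the second gives it a stability matrix~$B$. For positive circulations, Roberts proved that the linearly stable relative equilibria are the nondegenerate minima~\cite{stability}. He later showed that, in general, the index equals the number of pairs of nonzero real eigenvalues of~$B$ (Theorem~3.5 in~\cite{morse}).

Our aim is to give a simpler proof of this last theorem. Let $\omega$ be the angular velocity and let $A$ be the Hessian of $H$, taken with respect to the inner product defined by the circulations. We show that for real $\lambda$, the matrices $B - \lambda$ and $A + \sqrt{\omega^2 + \lambda^2}$ differ only by a rotation on each side. Hence
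\begin{equation}
\det (B - \lambda) \; = \; \det \left( A + \sqrt{\omega^2 + \lambda^2} \, \right),
\label{eq:det}
\end{equation}
and the theorem follows by counting zeros.

The original proof, which is spread over \cite{stability} and~\cite{morse}, starts from the fact that $A$ anti-commutes with the symplectic matrix~$K$. It chooses an eigenbasis of $A$ of the special form $\{v_j, Kv_j\}$, splits $B$ into $2 \times 2$ blocks, and sets aside the blocks due to symmetry. The eigenvalues of the constrained Hessian are then arranged in pairs and matched with the remaining blocks. We start from the same fact, which in complex notation says that $A$ is conjugate-linear and can be read off from the equations of motion. Identity~(\ref{eq:det}) then takes the place of the special basis, the block decomposition, and the pairing.

Several other works are closely related. Hu, Portaluri, and Xing~\cite{HPX} extend the spectral analysis of~\cite{stability} to circulations of mixed sign. Aref~\cite{aref} announced a reduction of the stability problem for identical vortices to a Hermitian matrix, while Chen, Kolokolnikov, and Zhirov~\cite{CKZ} characterize stability through an associated gradient flow. The customary step in complex notation is to eliminate the conjugate variables. This amounts to squaring~$B$ and loses the signs of the eigenvalues (see Remark~\ref{remark:main}). We borrow a different, equally standard, device from matrix analysis: the phase of an eigenvalue of a conjugate-linear map can be changed at will by rotating the eigenvector through half the angle (see the treatment of coneigenvalues in Section~4.6 of~\cite{HJ}). Our contribution is to apply this device to the index theorem.

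In Section~2 we set up the problem and express the Morse index in terms of~$A$. Section~3 contains the identity and the proof of the theorem. None of the works cited above is used in the proofs, which rely only on calculus and the spectral theorem for symmetric matrices.

\section{Relative Equilibria}

Consider $n \geq 2$ vortices with circulations $\Gamma_j > 0$ at distinct points $z_j \in \mathbb{C}$, and set
$$
H(z) \; = \; -\sum_{j<k} \Gamma_j \Gamma_k \ln |z_j - z_k|,
\qquad
\langle v, w \rangle \; = \; {\rm Re} \sum_{j=1}^n \Gamma_j v_j \overline{w}_j .
$$
We regard $\mathbb{C}^n = \mathbb{R}^{2n}$ as a {\em real} inner product space, so dimensions and determinants are taken over~$\mathbb{R}$. A complex number appearing as an operator stands for multiplication by that number.

Let $F$ be the gradient of $H$ with respect to $\langle \ast, \ast \rangle$. The equations of motion are
\begin{equation}
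\dot{z} \; = \; -i F(z), \qquad
F_j(z) \; = \; \sum_{k \neq j} \Gamma_k \frac{z_k - z_j}{|z_k - z_j|^2}
\; = \; \sum_{k \neq j} \frac{\Gamma_k}{\overline{z}_k - \overline{z}_j} \, .
\label{eq:motion}
\end{equation}
In the real notation of~\cite{morse}, the operator $-i$ is the matrix $K$ and $F = M^{-1} \nabla H$, where $M = {\rm diag}\{\Gamma_1, \Gamma_1, \ldots, \Gamma_n, \Gamma_n\}$.

\subsection{Rotating solutions as critical points}

Since $H$ is invariant under translation, we may place the center of vorticity at the origin, so that $\sum_j \Gamma_j z_j = 0$.

\begin{define}
The configuration $z$ is a {\em relative equilibrium} with angular velocity $\omega$ if $e^{i \omega t} z$ solves~(\ref{eq:motion}). Because $F(e^{i\theta} z) = e^{i \theta} F(z)$, this is equivalent to
\begin{equation}
F(z) + \omega z \; = \; 0.
\label{eq:RE}
\end{equation}
\end{define}

Fix such a $z$ and let $L = \sum_{j<k} \Gamma_j \Gamma_k$. Differentiating $H(tz) = H(z) - L \ln t$ at $t = 1$ gives $\langle F(z), z \rangle = -L$. Therefore $\omega = L / \langle z, z \rangle > 0$.

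Fixing the center of vorticity and the angular impulse $\langle w, w \rangle$ defines the sphere
$$
{\cal N} \; = \; \Big\{ w \in \mathbb{C}^n : \; \sum_j \Gamma_j w_j = 0, \; \; \langle w, w \rangle = \langle z, z \rangle \Big\}.
$$
Its tangent space $T_z {\cal N}$ is the orthogonal complement of the three vectors $z$, $s$, and $is$, where $s = (1, \ldots, 1)$. By~(\ref{eq:RE}), $z$ is an unconstrained critical point of $H(w) + \frac{\omega}{2} \langle w, w \rangle$, and on ${\cal N}$ this function equals $H$ plus a constant. Thus $z$ is a critical point of $H|_{\cal N}$, and the Hessian there is the restriction to $T_z {\cal N}$ of
$$
Q(v) \; = \; \langle (A + \omega) v, v \rangle, \qquad \mbox{where } A \; = \; DF(z) \; = \; M^{-1} D^2 H(z).
$$

\subsection{The Morse index}

\begin{define}
The {\em Morse index} ${\rm ind}(z)$ is the maximal dimension of a subspace of $T_z {\cal N}$ on which $Q$ is negative definite.
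\end{define}

As the derivative of a gradient, $A$ is self-adjoint. Denote its eigenvalues, which are real, by $\mu_1, \ldots, \mu_{2n}$. The following count is the content of Lemma~2.3 in~\cite{morse}; we prove it directly.

\begin{lemma}
The Morse index of $z$ is the number of indices $k$ with $\mu_k < -\omega$.
\label{lemma:index}
\end{lemma}

\pf
Let $E$ be the span of the eigenvectors of $A$ with eigenvalue less than $-\omega$. The form $Q$ is negative definite on $E$ and non-negative on $E^\perp$, so it is enough to check that $E \subset T_z {\cal N}$. Since $F$ is translation invariant and homogeneous of degree~$-1$, we have $As = A(is) = 0$ and $Az = -F(z) = \omega z$. The eigenvalues $0$ and $\omega$ exceed $-\omega$, so $s$, $is$, and $z$ are orthogonal to~$E$.
\enpf

\section{Real Eigenvalues and the Morse Index}

\subsection{The stability matrix}

Substituting $e^{i \omega t} w(t)$ into~(\ref{eq:motion}) gives the equations in the rotating frame, $\dot{w} = -i(F(w) + \omega w)$. Their linearization at the rest point $z$ is the {\em stability matrix}
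$$
B \; = \; -i (A + \omega).
$$
As in~\cite{morse}, the {\em eigenvalues of the periodic solution} $e^{i \omega t} z$ are those of the real $2n \times 2n$ matrix~$B$.

\begin{lemma}
Given $\lambda \in \mathbb{R}$, write $\omega - i \lambda = \rho u^2$, where $\rho = \sqrt{\omega^2 + \lambda^2}$ and $u$ is a complex number of modulus one. Then
\begin{equation}
B - \lambda \; = \; -i u \, (A + \rho) \, u .
\label{eq:key}
\end{equation}
\label{lemma:key}
\end{lemma}

\pf
By~(\ref{eq:motion}), $F$ is a rational function of $\overline{z}_1, \ldots, \overline{z}_n$ alone, so its derivative is conjugate-linear: $A(uv) = \overline{u} A v$. Hence $uAu = A$, and
$$
-i u (A + \rho) u \; = \; -i (A + \rho u^2) \; = \; -i (A + \omega - i \lambda) \; = \; B - \lambda .
$$
\enpf

\subsection{Counting the real eigenvalues}

\begin{theorem}[Roberts~\cite{morse}]
Let $z$ be any relative equilibrium, degenerate or not, of $n$ vortices with positive circulations. Then the nonzero real eigenvalues of the corresponding periodic solution, counted with multiplicity, form exactly ${\rm ind}(z)$ pairs $\pm \lambda$.
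\label{thm:main}
\end{theorem}

\pf
Multiplication by $u$ or by $-iu$ rotates each of the $n$ coordinate planes, and so has determinant one. Taking determinants in~(\ref{eq:key}) gives
$$
\det (B - \lambda) \; = \; \prod_{k=1}^{2n} \left( \mu_k + \sqrt{\omega^2 + \lambda^2} \, \right)
\qquad \mbox{for all } \lambda \in \mathbb{R}.
$$
Each factor is a smooth function of~$\lambda$. If $\mu_k \geq -\omega$, the $k$th factor is positive for all $\lambda \neq 0$. If $\mu_k < -\omega$, it vanishes at exactly the two nonzero points $\lambda = \pm \sqrt{\mu_k^2 - \omega^2}$. Both zeros are simple, since the derivative of the factor is $\lambda/\sqrt{\omega^2 + \lambda^2}$. Orders of vanishing add in a product, so the nonzero real roots of the characteristic polynomial, with multiplicity, consist of one pair for each $k$ with $\mu_k < -\omega$. By Lemma~\ref{lemma:index}, there are ${\rm ind}(z)$ such~$k$.
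\enpf

\begin{remark}
\label{remark:main}
\begin{enumerate}

\item Identity~(\ref{eq:key}) also supplies the eigenvectors, because it shows that
$$
\ker (B - \lambda) \; = \; \overline{u} \, \ker (A + \rho).
$$
In particular, the theorem holds for geometric as well as algebraic multiplicity. Explicitly, suppose that $v$ is an eigenvector of $A$ with eigenvalue $\mu < -\omega$, so that $H|_{\cal N}$ decreases in the direction of~$v$. Put
$$
\lambda \; = \; \sqrt{\mu^2 - \omega^2} \qquad \mbox{and} \qquad \theta \; = \; \tfrac{1}{2} \arctan (\lambda/\omega).
$$
Then $e^{\pm i \theta} v$ is an eigenvector of $B$ with eigenvalue $\pm \lambda$. For example, three unit vortices at $z = (-1, 0, 1)$ have $\omega = 3/2$, and the bending displacement $v = (i, -2i, i)$ has $\mu = -3$. Turning its components through $\pm 30^\circ$ gives the eigenvectors for $\pm 3\sqrt{3}/2$.

\item The index is unchanged if one divides ${\cal N}$ by the group of rotations. Indeed, the tangent vector $iz$ to the orbit of $z$ satisfies $(A + \omega)(iz) = -i \omega z + i \omega z = 0$, so it lies in the kernel of the Hessian.

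\item For comparison, the squaring mentioned in the introduction gives $B^2 = A^2 - \omega^2$, since $(A + \omega)(-i) = i(A - \omega)$. This shows that all other eigenvalues of $B$ lie on the imaginary axis and have modulus at most~$\omega$. However, it does not distinguish $\lambda$ from $-\lambda$, or $\mu$ from~$-\mu$. To obtain Theorem~\ref{thm:main} that way, one must also show that the spectra of $A$ and of $B$ are each symmetric about zero. Neither symmetry is needed in the proof above.

\end{enumerate}
\end{remark}

\section{Conclusion}

The Morse index and the number of real pairs agree because both count the eigenvalues of $A$ below $-\omega$, and a rotation of the displacements carries the eigenvectors of one problem to those of the other. The proof of Lemma~\ref{lemma:key} makes no use of the signs of the circulations. For mixed signs, the nonzero real eigenvalues of $B$ are therefore still the numbers $\pm \sqrt{\mu^2 - \omega^2}$, where $\mu$ runs over the real eigenvalues of $A$ below~$-|\omega|$. What is lost in that case is Lemma~\ref{lemma:index}, since the form $\langle \ast, \ast \rangle$ becomes indefinite; we refer to~\cite{HPX} for index formulas in that setting.

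\end{document}
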